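# Computing the Faddeeva Function by Mapped Trapezoidal Rules, with the Optimal Exponential Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Al Azah and Chandler-Wilde (*SIAM J. Numer. Anal.* **59** (2021)) proved that truncated trapezoidal rules with a pole correction approximate the Faddeeva function $w(z)$ with uniform error $O(e^{-\pi N})$, using $N+1$ quadrature points. We double the exponent. A change of variable gives rules with $N+1$ points and closed-form nodes and weights. Their absolute error is at most $0.35\sqrt{N+1}\,e^{-2\pi N}$ in the whole complex plane, and their relative error is at most $2(N+1)e^{-2\pi N}$ in the upper half-plane. Seven points therefore guarantee a relative error below $6\times10^{-16}$. We also prove that the exponent $2\pi$ cannot be improved by any choice of $N+1$ nodes and weights, real or complex, combined with a correction of the size of a residue term.

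## 1. Introduction

The Faddeeva function $w(z):=e^{-z^2}\operatorname{erfc}(-iz)$ is entire and satisfies
$$w(z)+w(-z)=2e^{-z^2}.\tag{1.1}$$
In the half-plane $\mathbb H:=\{\operatorname{Im}z>0\}$ it coincides with the Cauchy integral [5, §7.7]
$$I(z):=\frac i\pi\int_{-\infty}^\infty\frac{e^{-t^2}}{z-t}\,dt=\frac{iz}\pi\int_{-\infty}^\infty\frac{e^{-t^2}}{z^2-t^2}\,dt,\qquad z\notin\mathbb R.\tag{1.2}$$

Chiarella and Reichel [4], Matta and Reichel [13], and Hunter and Regan [11] discretised this integral by the trapezoidal or midpoint rule and added a residue term for the poles $t=\pm z$. The truncated midpoint version is
$$w(z)\approx\frac{2ihz}{\pi}\sum_{k=0}^N\frac{e^{-(k+1/2)^2h^2}}{z^2-(k+1/2)^2h^2}+\frac{2e^{-z^2}}{1+e^{-2\pi iz/h}}.\tag{1.3}$$
Al Azah and Chandler-Wilde [1] took $h=\sqrt{\pi/(N+1)}$ and specified when to use each rule and when to drop the correction. They proved [1, Theorem 1.1] that the absolute error in $\mathbb C$ and the relative error in $\overline{\mathbb H}$ are then at most
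$$C_1e^{-\pi N}\quad\text{and}\quad C_2\sqrt{N+1}\,e^{-\pi N},\qquad C_1\approx0.67,\quad C_2\approx3.97.\tag{1.4}$$
The recent library of Guercilena [9] uses the same equispaced rules. We know of no better uniform bound for a formula of this kind.

We establish three things:

i) explicit non-uniform nodes replace $e^{-\pi N}$ by $e^{-2\pi N}$, so that each extra point gains a factor of about $535$ instead of $23$;

ii) the new bounds are smaller than (1.4) for every $N\ge0$;

iii) no other nodes and weights give a larger exponent.

To define the approximations, let $N\in\mathbb N_0$ and
$$L:=(2N+\tfrac32)\pi,\qquad \psi(z):=z\sqrt{2L-z^2},\qquad \phi(z):=L-z^2+i\psi(z),\tag{1.5}$$
with the principal square root. For real $z$ with $z^2\ge2L$, both choices of root give $\operatorname{Re}\psi=0$ and $\phi<0$, and either may be used. For $j=0,\dots,2N+1$ put
$$u_j:=\sqrt{L^2-j^2\pi^2},\qquad t_j:=\sqrt{L-u_j},\qquad a_j:=\frac{\sqrt{L+u_j}}{u_j}\,e^{-t_j^2}.\tag{1.6}$$
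The midpoint and trapezoidal sums, each with $N+1$ terms, are
$$r_+(z):=2iz\sum_{k=0}^N\frac{a_{2k+1}}{z^2-t_{2k+1}^2},\qquad r_-(z):=\frac{ia_0}{z}+2iz\sum_{k=1}^N\frac{a_{2k}}{z^2-t_{2k}^2}.\tag{1.7}$$
Their corrections, for $\sigma=\pm1$, are
$$C_\sigma(z):=\frac{2e^{-z^2}}{1+\sigma e^{-i\psi(z)}}=\frac{2e^{\phi(z)-L}}{e^{i\psi(z)}+\sigma}.\tag{1.8}$$
For $z\in\overline{\mathbb H}$ we set
$$w_N^\sigma(z):=\begin{cases}r_\sigma(z)+C_\sigma(z),&\operatorname{Re}\phi(z)>1,\\ r_\sigma(z),&\text{otherwise}.\end{cases}\tag{1.9}$$
The singularities at the nodes are removable. To avoid cancellation near them we switch between the two rules, following [11, 1]:
$$w_N(z):=\begin{cases}w_N^+(z),&\cos(\operatorname{Re}\psi(z))\ge0,\\ w_N^-(z),&\text{otherwise}.\end{cases}\tag{1.10}$$
The selected $\sigma$ then satisfies $|e^{i\psi}+\sigma|\ge1$. Each approximation $W$ is extended to $\operatorname{Im}z<0$ by $W(z):=2e^{-z^2}-W(-z)$.

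**Theorem 1.1.** *Let $N\in\mathbb N_0$, and let $W$ be any of $w_N^+$, $w_N^-$, $w_N$. Then*
$$|w(z)-W(z)|\le0.35\sqrt{N+1}\,e^{-2\pi N},\qquad z\in\mathbb C,$$
$$\frac{|w(z)-W(z)|}{|w(z)|}\le2(N+1)\,e^{-2\pi N},\qquad \operatorname{Im}z\ge0.$$
*Moreover, there is an absolute constant $c$ such that*
$$0.024\,e^{-2\pi N}\le\sup_{z\in\mathbb C}|w(z)-w_N(z)|\le c\log(N+2)\,e^{-2\pi N}.$$

A lower bound for general rules must restrict the correction, because adding $w-r$ to any $r$ gives $w$ exactly. Away from its poles, a residue term is a bounded multiple of $e^{-z^2}$. We assume such a bound on just one curve $\mathcal H_\lambda:=\{z\in\mathbb H:\operatorname{Re}z^2=\lambda\}$.

**Theorem 1.2.** *Let $r$ be a rational function of degree at most $m$ that is odd or satisfies $r(\bar z)=-\overline{r(z)}$. Let $M\ge0$ and*
$$\lambda\ge\lambda_0:=\pi\left(m+\tfrac54\right)+\left(1+\tfrac1\pi\log(m+2)\right)\log(M+1).$$
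*If $C$ is any function with $|C(z)|\le M|e^{-z^2}|$ on $\mathcal H_\lambda$, then*
$$\sup_{z\in\mathcal H_\lambda}|w(z)-r(z)-C(z)|\ge e^{-\lambda}.$$

With $m=2N+2$ this covers every sum $z\sum_{k=0}^Nc_k/(z^2-s_k^2)$ with $c_k,s_k\in\mathbb C$. If the hypothesis holds for some $\lambda\in[\lambda_0,\lambda_0+1]$, the maximum error is at least
$$\frac{e^{-1-13\pi/4}}{M+1}\,(2N+4)^{-\log(M+1)/\pi}\,e^{-2\pi N}.$$
The same holds for the relative error, since $|w|\le1$ in $\mathbb H$. Thus $w_N^\pm$ are optimal up to a power of $N$.

We do not determine the best power. Theorem 1.2 also concerns one rule used along the whole curve, and does not restrict schemes that use different formulae on different parts of it.

Section 2 proves Theorem 1.1 and Section 3 proves Theorem 1.2. Section 4 compares the results with other methods.

## 2. The mapped rules and their error bounds

We use three bounds on $w$:
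$$|w(z)|\le1,\qquad|zw(z)|\le\frac2{\sqrt\pi},\qquad|w(z)|\ge\frac1{1+\sqrt\pi|z|},\qquad z\in\overline{\mathbb H}.\tag{2.1}$$
The first two follow from $w(z)=\pi^{-1/2}\int_0^\infty e^{-t^2/4+izt}dt$, directly and after one integration by parts. The third is [2, Theorem 6]. Throughout, $L\ge3\pi/2$, and $L$ is an odd multiple of $\pi/2$.

### 2.1. The change of variable and its background

We have
$$\psi'(t)=\frac{2(L-t^2)}{\sqrt{2L-t^2}},\qquad\psi(t_j)=j\pi,\qquad a_j=\frac{2e^{-t_j^2}}{\psi'(t_j)}.$$
So (1.7) results from restricting (1.2) to $t^2<L$, substituting $s=\psi(t)$, and using step $2\pi$ in $s$.

The analysis of quadrature rules through a meromorphic kernel is classical [6, 14], as is their improvement by conformal maps [10]. The new ingredient here is the choice of $\psi$, which can be motivated as follows. For an error of about $e^{-L}$, the nodes should cover $[0,\sqrt L]$, and $|e^{-z^2+i\psi(z)}|$ should be at most $e^{-L}$ on a contour passing above them. The linear phase $2\sqrt L\,z$, which gives (1.3), achieves this with a phase increase of $2L$ over $[0,\sqrt L]$. The phase (1.5) achieves it with an increase of $L$, and so needs half as many nodes. A similar doubling occurs in sampling theory when Gaussian windows are replaced by Kaiser–Bessel or sinh-type windows, which involve the same kind of square root [12].

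The substitution $z=\sqrt{2L}\sin(\theta/2)$ maps the half-strip $|\operatorname{Re}\theta|<\pi$, $\operatorname{Im}\theta>0$ conformally onto $\mathbb H$. It gives $z^2=L(1-\cos\theta)$, $\psi=L\sin\theta$ and $\phi=Le^{i\theta}$. Hence $\phi$ maps $\mathbb H$ conformally onto the disc $|\phi|<L$ slit along $(-L,0]$, and
$$z^2=L-\frac12\Big(\phi+\frac{L^2}\phi\Big)=-\frac{(L-\phi)^2}{2\phi},\qquad i\psi=\frac12\Big(\phi-\frac{L^2}\phi\Big).\tag{2.2}$$
Define
$$D:=\{z\in\overline{\mathbb H}:\operatorname{Re}\phi>1\},\qquad\Gamma:=\{z\in\overline{\mathbb H}:\operatorname{Re}\phi=1\},\qquad d=d(z):=L-\operatorname{Re}z^2.$$
Then $D$ is bounded, and $\Gamma$ is a Jordan arc joining $\pm\sqrt{L-1}$ through $\mathbb H$. All nodes $\pm t_j$ lie in $D$, because $\operatorname{Re}\phi(\pm t_j)=u_j\ge\sqrt{\pi L-\pi^2/4}>1$.

**Lemma 2.1.** *If $z\in D\cup\Gamma$, then $d\ge1$ and $|z|\le\sqrt L\,d^{1/4}$.*

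*Proof.* Let $s:=L^2/|\phi|^2\ge1$. By (2.2), $d=\frac12(1+s)\operatorname{Re}\phi\ge\frac12(1+s)\ge1$, and
$$|z|^2\le\frac{L^2+|\phi|^2}{2|\phi|}=\frac L2\big(s^{1/2}+s^{-1/2}\big)\le L\sqrt{\frac{1+s}2}\le L\sqrt d.\qquad\square$$

### 2.2. The contour integral argument

Fix $\sigma=\pm1$. The function $g:=(e^{i\psi}-\sigma)/(e^{i\psi}+\sigma)$ is odd, and $C_\sigma=e^{-z^2}(1+g)$. By (1.1), $w(z)-e^{-z^2}$ is also odd. We may therefore define
$$P_1(z^2):=\frac{w(z)-e^{-z^2}}z,\qquad P_2(z^2):=\frac{e^{-z^2}g(z)}z,\qquad P(z^2):=\frac{w(z)-C_\sigma(z)}z.$$
Here $P_1$ is entire, while $P_2$ and $P=P_1-P_2$ are meromorphic in $\mathbb C\setminus[2L,\infty)$.

With $X=z^2$ we have $\psi^2=L^2-(X-L)^2$. The poles of $P$ are the points at which $\psi=\pm j\pi$ with $j\ge0$ and $(-1)^j=-\sigma$. For $j\le2N+1$ they are the real points $L\pm u_j$. The remaining poles form the set
$$\mathcal X:=\{L\pm iY_j:\ j\ge2N+2,\ (-1)^j=-\sigma\},\qquad Y_j:=\sqrt{j^2\pi^2-L^2}.$$
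At a pole $\zeta$, the residue of $C_\sigma$ is $-2ie^{-\zeta^2}/\psi'(\zeta)$. Hence the residue of $P$ at a pole $X\ne0$ is
$$\rho(X):=2i\,\frac{\sqrt{2L-X}}{L-X}\,e^{-X}.$$
In particular $\rho(t_j^2)=2ia_j$. If $\sigma=-1$, there is also a pole at $0$ with residue $ia_0$. On $\mathcal X$,
$$|\rho(L\pm iY_j)|=2e^{-L}\frac{\sqrt{j\pi}}{Y_j}\le\frac{2e^{-L}}{\sqrt{j\pi-L}}.\tag{2.3}$$

Let $\gamma$ be the curve
$$X=L+\alpha+i\beta,\qquad\beta=\pm\frac{L\alpha}{\sqrt{L^2+\alpha^2}},\qquad\alpha\ge0,$$
oriented upwards. Let $\Omega$ be the region to its left, which contains $\{\operatorname{Re}X<L\}$ and $\mathcal X$, and does not meet $[L,\infty)$.

On $\gamma$ we have $|d\beta/d\alpha|\le1$ and $\psi^2=(L-i\alpha\beta/L)^2$. So $\operatorname{Re}\psi=\pm L$, the number $e^{i\psi}$ is purely imaginary, and $|g|=1$. Thus
$$|P_2(X)|=e^{-L-\alpha}|X|^{-1/2},\qquad|dX|\le\sqrt2\,d\alpha,\qquad X\in\gamma.\tag{2.4}$$
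Writing $Z:=z^2$, put
$$T(z):=z\sum_{X\in\mathcal X}\frac{\rho(X)}{Z-X},\qquad R(z):=\frac z{2\pi i}\int_\gamma\frac{P_2(X)}{Z-X}\,dX.$$

**Proposition 2.2.** *Let $z\in\overline{\mathbb H}$, with $Z$ not a pole of $P$ in $\Omega$. Then*
$$w(z)-r_\sigma(z)-T(z)-R(z)=\begin{cases}C_\sigma(z),&Z\in\Omega,\\e^{-z^2},&Z\notin\overline\Omega.\end{cases}$$

*Proof.* Apply the residue theorem to $P(X)/(X-Z)$ in the part of $\Omega$ cut off by the arc $|\psi|=L+n\pi$, where $n$ is a large integer.

This arc has length $O(n)$, and $|X|\sim n\pi$ on it. There $\psi$ is at distance at least $\pi/2$ from $\pi\mathbb Z$, so $|e^{i\psi}+\sigma|$ is bounded below independently of $n$. Taking the root $\sqrt X\in\mathbb H$ and using $|w|\le1$, $|\phi|\le L$ and (1.8), we get $P=O(n^{-1/2})$ on the arc. Its contribution therefore tends to zero.

The real poles in $\Omega$ are the points $t_j^2$ with $(-1)^j=-\sigma$, and they contribute $r_\sigma(z)/z$. Consequently
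$$\mathbf 1_\Omega(Z)P(Z)=\frac{r_\sigma(z)+T(z)+R(z)}z+\frac1{2\pi i}\int_\gamma\frac{P_1(X)}{X-Z}\,dX.$$
By (2.1), $P_1=O(|X|^{-1/2})$ in $\operatorname{Re}X\ge L$. Closing the contour to the right shows that the last term is $0$ if $Z\in\Omega$, and $-P_1(Z)$ if $Z\notin\overline\Omega$. $\square$

### 2.3. Estimating the omitted terms

The series $T$ plays the part of the truncation error in [1], although its nodes are complex.

**Proposition 2.3.** *If $z\in\overline{\mathbb H}$ and $d\ge1$, then*
$$|w(z)-r_\sigma(z)-C_\sigma(z)|\le4.2\,|z|\,d^{-1/2}e^{-L}.$$

*Proof.* By continuity we may assume that $z$ is not a node. The left side is then $|T+R|$. We bound $T$ by rearranging each of its two factors in decreasing order.

The successive values of $j\pi-L$ in (2.3) are at least $\pi/2+2\pi k$, $k=0,1,\dots$, and each occurs for two poles. Number the values $|\rho(X)|/(2e^{-L})$ in decreasing order, starting from $n=0$. The first is at most $\sqrt{2/\pi}$, and for $n\ge1$ the $n$th is at most $(\pi(n-\frac12))^{-1/2}$.

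The points of $\mathcal X$ are at least $2\pi$ apart, since $Y_{j+2}-Y_j\ge2\pi$ and $2Y_{2N+2}\ge\sqrt7\,\pi$. Any $n+1$ of them span a length of at least $2\pi n$. So the $n$th of the values $|Z-X|^{-1}$, in decreasing order, is at most $(d^2+n^2\pi^2)^{-1/2}$.

The rearrangement inequality gives
$$\frac{|T(z)|}{2|z|e^{-L}}\le\frac{\sqrt{2/\pi}}d+\sum_{n\ge1}\frac1{\sqrt{\pi(n-\frac12)}\sqrt{d^2+n^2\pi^2}}\le\frac{\sqrt{2/\pi}}d+\frac1\pi\int_0^\infty\frac{dy}{\sqrt{y(d^2+y^2)}}.$$
In the last step we used, on each interval $[(n-1)\pi,n\pi]$, that $y^{-1/2}$ is convex and $(d^2+y^2)^{-1/2}$ is decreasing. The integral equals $d^{-1/2}\Gamma(\frac14)^2/(2\sqrt\pi)<3.709\,d^{-1/2}$. Hence $|T|\le3.96\,|z|d^{-1/2}e^{-L}$.

Finally, $|Z-X|\ge d$ and $|X|\ge L$ on $\gamma$. By (2.4),
$$|R|\le\frac{\sqrt2\,|z|e^{-L}}{\pi\sqrt L\,d}\le0.21\,|z|d^{-1/2}e^{-L}.\qquad\square$$

### 2.4. Dropping the correction

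Outside $D$ the correction is omitted. We first show that it is small on $\Gamma$, and then use the maximum principle.

**Lemma 2.4.** *On $\Gamma$ we have $|C_\sigma(z)|\le8.8\sqrt L\,d^{-1/4}e^{-L}$.*

*Proof.* By (1.8), and since $2e\times1.61<8.8$, it suffices to prove
$$|e^{i\psi}+\sigma|\ge\frac{d^{1/4}}{1.61\sqrt L}.\tag{2.5}$$
Write $\phi=1+i\eta$. From (2.2),
$$2d-1=\frac{L^2}{1+\eta^2},\qquad\psi=\eta d+i(d-1),\qquad1\le d\le\frac{1+L^2}2.$$

Suppose first that $d\ge1+L^{-1/2}$. Then $|e^{i\psi}+\sigma|\ge1-e^{1-d}\ge(d-1)/d$. The function $d^{5/4}/(d-1)$ decreases and then increases, so its maximum over the range of $d$ is attained at an endpoint. At the left endpoint it equals $(1+L^{-1/2})^{5/4}\sqrt L\le1.61\sqrt L$. At the right endpoint, where $11\le d\le L^2$, it is at most $1.1\sqrt L$. This proves (2.5) in this case.

Now suppose that $1\le d\le1+L^{-1/2}$. Then
$$(\operatorname{Re}\psi)^2-L^2=\frac{L^2(d-1)^2}{2d-1}-d^2\in[-L,L],$$
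so $\big||\operatorname{Re}\psi|-L\big|\le1$. Hence $|e^{i\psi}+\sigma|\ge|\sin(\operatorname{Re}\psi)|\ge\cos1>0.54$. The right side of (2.5) is less than $0.32$. $\square$

**Proposition 2.5.** *For $z\in\overline{\mathbb H}$ and $\sigma=\pm1$,*
$$|w(z)-w_N^\sigma(z)|\le\big(13\sqrt L+2e\big)e^{-L},\tag{2.6}$$
$$|z|\,|w(z)-w_N^\sigma(z)|\le\big(13L+2e\sqrt L+4e/\sqrt\pi\big)e^{-L}.\tag{2.7}$$

*Proof.* In $D$ both bounds follow from Proposition 2.3 and Lemma 2.1. Combining these results with Lemma 2.4 gives
$$|w-r_\sigma|\le13\sqrt L\,e^{-L},\qquad|z|\,|w-r_\sigma|\le13Le^{-L}\qquad\text{on }\Gamma.\tag{2.8}$$

Let $\kappa(z)$ be the branch of $\sqrt{z^2-L+1}$ that maps $\mathbb H$ into $\mathbb H$, extended continuously to $\mathbb R$. Set $H(z):=e^{1-L}w(\kappa(z))$. Since $|z|\le|\kappa|+\sqrt L$, (2.1) gives
$$|H|\le e^{1-L},\qquad|zH|\le e^{1-L}\big(\sqrt L+2/\sqrt\pi\big).\tag{2.9}$$
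For real $x$ with $x^2\ge L-1$ we have $\kappa(-x)=-\kappa(x)$. So $H(x)+H(-x)=2e^{-x^2}$ by (1.1).

The function $F:=w-r_\sigma-H$, which is continuous on $\overline{\mathbb H}\setminus D$, is therefore odd on these real rays. Extend it by $F(z):=-F(-z)$. By Morera's theorem the extension is analytic outside the Jordan curve $\Gamma\cup(-\Gamma)$, and it is continuous up to that curve. Moreover $zF$ is bounded, so $F$ and $zF$ are analytic at infinity.

Both functions thus attain their maximum modulus on $\Gamma$. Bounding them there by (2.8) and (2.9), and then using $w-r_\sigma=F+H$, we obtain (2.6) and (2.7) outside $D$. $\square$

### 2.5. Proof of Theorem 1.1

By (1.1), the errors at $z$ and $-z$ have the same modulus for non-real $z$, so we may assume $z\in\overline{\mathbb H}$.

*The explicit bounds.* At each point $w_N$ equals $w_N^+$ or $w_N^-$, so Proposition 2.5 applies to all three approximations. We have $L\le2\pi(N+1)$ and $e^{-L}=e^{-3\pi/2}e^{-2\pi N}$. The absolute bound follows from (2.6), because
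$$e^{-3\pi/2}\big(13\sqrt{2\pi}+2e\big)<0.35.$$
By (2.1), (2.6) and (2.7), the relative error is at most
$$\big(13\sqrt\pi\,L+(13+2e\sqrt\pi)\sqrt L+6e\big)e^{-L}\le218\,e^{-3\pi/2}(N+1)e^{-2\pi N}<2(N+1)e^{-2\pi N}.$$

*The lower bound for $w_N$.* At $x=\sqrt{L-1}$ the value $w_N(x)$ is purely imaginary, while $\operatorname{Re}w(x)=e^{1-L}>0.024\,e^{-2\pi N}$.

*The logarithmic bound.* Let $\sigma$ be the sign selected at $z$ by (1.10), and let $\lesssim$ denote inequality up to an absolute constant. By (2.7) we may assume $|z|\le L$.

If $z\notin D$, then $|C_\sigma(z)|\le2e^{1-L}$. If $Z\notin\overline\Omega$, then $z\notin D$ and $|e^{-z^2}|\le e^{-L}$. Proposition 2.2 therefore gives
$$|w(z)-w_N(z)|\le|T(z)|+|R(z)|+2e^{1-L}.$$
When $Z\in\gamma$, we interpret $R$ as its limit from $\Omega$.

We first show that $|R|\lesssim e^{-L}$. If $\operatorname{dist}(Z,\gamma)\ge\frac18$, this follows from (2.4) and $|z|\le|X|^{1/2}+|Z-X|^{1/2}$.

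Otherwise choose $X_0\in\gamma$ with $|Z-X_0|<\frac18$. The disc $|X-X_0|\le\frac14$ avoids $0$ and $[2L,\infty)$. As long as $|\psi|\ge L-1$, we have
$$|d\psi/dX|=|L-X|/|\psi|\le(1+L^2/|\psi|^2)^{1/2}\le2.$$
So $\big||\operatorname{Re}\psi|-L\big|\le\frac12$ throughout the disc, and $|g|\le1+2/\cos\frac12$ there. Replace each of the at most two arcs of $\gamma$ inside the disc by an arc of its boundary, without crossing $Z$. The new contour is at distance at least $\frac18$ from $Z$, and the previous estimate applies.

To bound $T$, let $q=\pm\psi(z)$ with $\operatorname{Re}q\ge0$. Consider a pair of poles $X,\bar X=L\pm iY_j$, and put $p:=j\pi$. The choice of $\sigma$ ensures that $|p-\operatorname{Re}q|\ge\pi/2$. Also
$$\Delta:=|Z-X|\,|Z-\bar X|=|p^2-q^2|.$$
The smaller of the two factors is at most $\sqrt\Delta$, so the larger is at most $2Y_j+\sqrt\Delta$. Each reciprocal is therefore at most $(2Y_j+\sqrt\Delta)/\Delta$. By (2.3), the pair contributes to $e^L|T|$ at most
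$$4|z|\left(\frac{2\sqrt p}\Delta+\frac1{\sqrt{(p-L)\Delta}}\right).\tag{2.10}$$
Now $|z|^2\le2L+|q|\le2(p+|q|)$ and $\Delta\ge|p-q|(p+|q|)/\sqrt2$. So (2.10) is $\lesssim|p-q|^{-1}+(p-L)^{-1}$, and the pairs with $p\le L^4$ contribute $\lesssim\log L$ in total.

For $p>L^4$ we have $|q|\le2L^2\le p/2$. Then (2.10) is $\lesssim Lp^{-3/2}$, and these pairs contribute $\lesssim1$. Hence $|T|\lesssim e^{-L}\log L$. $\square$

## 3. Optimality of the exponent

We test the error against a Blaschke product that cancels the poles of $r$, and estimate that product with the equilibrium measure of a condenser. This technique comes from the theory of rational and meromorphic approximation of Markov functions; see Gonchar [7] and Baratchart, Prokhorov and Saff [3]. We give the argument in full, since we need a non-asymptotic form in which the support of the measure reaches the contour.

Let $\lambda>0$, $0<k<1$ and $\ell:=k\lambda$. Let $K=K(k)$ and $K'=K(\sqrt{1-k^2})$ be the complete elliptic integrals of the first kind. We use the standard formulae
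$$\int_0^\ell\frac{du}{\sqrt{(\ell^2-u^2)(\lambda^2-u^2)}}=\frac K\lambda,$$
$$\int_\ell^\lambda\frac{du}{\sqrt{(u^2-\ell^2)(\lambda^2-u^2)}}=\int_0^\infty\frac{dy}{\sqrt{(y^2+\ell^2)(y^2+\lambda^2)}}=\frac{K'}\lambda.$$
Let $\nu$ be the probability measure on $[\ell,\lambda]$ with density
$$\nu'(u):=\frac{\lambda}{K'\sqrt{(u^2-\ell^2)(\lambda^2-u^2)}}.$$
Its mean is $\int u\,d\nu=\pi\lambda/(2K')$.

**Lemma 3.1.** *The potential $G(p):=\int\log\left|\frac{u+p}{u-p}\right|d\nu(u)$ satisfies $G(p)\le\pi K/K'$ for $\operatorname{Re}p\ge0$, with equality on $[\ell,\lambda]$.*

*Proof.* The function $G$ is continuous. In $\mathbb H$ it is the real part of an analytic function with derivative
$$\int\frac{2u}{u^2-p^2}\,d\nu(u)=\frac{\pi\lambda}{K'\sqrt{(\ell^2-p^2)(\lambda^2-p^2)}},$$
as the substitution $v=u^2$ shows. This derivative is positive on $(0,\ell)$ and purely imaginary on $(\ell,\lambda)$. Since $G(0)=0$, it follows that $G=\pi K/K'$ on $[\ell,\lambda]$.

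Elsewhere in the right half-plane $G$ is harmonic, and it vanishes on the imaginary axis and at infinity. The maximum principle gives the inequality. $\square$

The next result needs no symmetry of $r$.

**Proposition 3.2.** *For every rational function $r$ of degree at most $m$, every $\lambda>0$ and every $k\in(0,1)$,*
$$\delta:=\sup_{\operatorname{Re}z^2=\lambda,\ z\notin\mathbb R}|I(z)-r(z)|\ \ge\ e^{-\lambda}\exp\left(\frac{\pi\,(\lambda-2(m+1)K)}{2K'}\right).$$

*Proof.* Let $\Lambda:=\{z:\operatorname{Re}z^2<\lambda\}$. We may assume $\delta<\infty$, so that $r$ has no pole on $\partial\Lambda$ or at infinity. Let $z_1,\dots,z_n$, with $n\le m$, be its poles in $\Lambda$, repeated according to multiplicity.

The odd function $\xi(z):=z/\sqrt{2\lambda-z^2}$ has modulus less than $1$ in $\Lambda$ and equal to $1$ on $\partial\Lambda$. Put
$$b(z):=\prod_{j=1}^n\frac{\xi(z)-\xi(z_j)}{1-\overline{\xi(z_j)}\,\xi(z)},\qquad V(u):=\frac1{(u+\ell)(u+\lambda)},\qquad U(z):=b(z)\,\overline{b(\bar z)}\,V(\lambda-z^2).$$
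Then $U$ and $rU$ are analytic in $\overline\Lambda$ and are $O(|z|^{-4})$ there.

The jump of $I$ across the real axis is $w(t)+w(-t)=2e^{-t^2}$. Applying Cauchy's theorem to $(I-r)U$ in the upper and lower halves of $\Lambda$ gives
$$2\int_{-\sqrt\lambda}^{\sqrt\lambda}e^{-t^2}|b(t)|^2V(\lambda-t^2)\,dt\le\delta\int_{\partial\Lambda}|U|\,|dz|\le\frac{2K'\delta}{\lambda^{3/2}}.$$
For the last inequality, write $z^2=\lambda+iy$ on each of the two branches of $\partial\Lambda$. There $|b|=1$ and $|dz|\le|dy|/(2\sqrt\lambda)$.

On the left use $|b(t)|^2+|b(-t)|^2\ge2|b(t)b(-t)|$ and substitute $u=\lambda-t^2$, so that $|dt|\ge|du|/(2\sqrt\lambda)$. Since $\xi(t)^2=(\lambda-u)/(\lambda+u)$, we have
$$|b(t)b(-t)|=\Pi(u):=\prod_{j=1}^n\left|\frac{u-p_j}{u+p_j}\right|,\qquad p_j:=\lambda-z_j^2,\quad\operatorname{Re}p_j>0.$$
It follows that
$$\delta\ge e^{-\lambda}\frac\lambda{K'}\int_\ell^\lambda e^u\,\Pi(u)V(u)\,du=e^{-\lambda}\int e^u\,\Pi(u)\sqrt{\frac{(u-\ell)(\lambda-u)}{(u+\ell)(u+\lambda)}}\;d\nu(u).$$
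By Jensen's inequality and Lemma 3.1, the logarithm of the last integral is at least
$$\frac{\pi\lambda}{2K'}-\sum_{j=1}^nG(p_j)-\frac{G(\ell)+G(\lambda)}2\ge\frac{\pi\lambda}{2K'}-(m+1)\frac{\pi K}{K'}.\qquad\square$$

*Proof of Theorem 1.2.* The function $I$ is odd and satisfies $I(\bar z)=-\overline{I(z)}$. Under either symmetry of $r$, therefore, $\delta=\sup_{\mathcal H_\lambda}|w-r|$.

Take $k^2=1/(m+2)$. The arithmetic–geometric mean formula gives $K\le\frac\pi2(1-k^2)^{-1/4}$, and [5, (19.9.1)] gives $K'\le\frac\pi2+\log(1/k)$. Hence
$$2(m+1)K\le\pi\left(m+\tfrac54\right),\qquad\frac{2K'}\pi\le1+\frac1\pi\log(m+2).$$
For $\lambda\ge\lambda_0$, Proposition 3.2 now yields $\delta\ge(M+1)e^{-\lambda}$. Since $|C|\le Me^{-\lambda}$ on $\mathcal H_\lambda$, the result follows. $\square$

For $w_N^\pm$ the hypothesis of Theorem 1.2 holds with $M=0$. For (1.3), with $h$ as in [1] and $N$ large, it holds with a fixed $M$: choose $\lambda\in[\lambda_0,\lambda_0+1]$ at distance at least $\frac12$ from the squares of the poles.

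The exponent cannot be raised by letting $M$ grow subexponentially either. Suppose $\log(M+1)=o(m)$. Since $K\to\pi/2$ as $k\to0$, the same proof with small $k$ gives the conclusion with a threshold $\lambda_0=\pi m+o(m)$.

## 4. Comparison with existing methods

The table gives the bounds (1.4) and those of Theorem 1.1, to two figures. They are bounds in exact arithmetic; we report no floating-point experiments or timings. Compared with (1.3) for the same $N$, formula (1.9) needs one extra complex square root and no extra exponentials.

| $N$ | absolute, [1] | absolute, Theorem 1.1 | relative, [1] | relative, Theorem 1.1 |
|---|---|---|---|---|
| 3 | $5.4\times10^{-5}$ | $4.6\times10^{-9}$ | $6.4\times10^{-4}$ | $5.2\times10^{-8}$ |
| 6 | $4.4\times10^{-9}$ | $3.9\times10^{-17}$ | $6.8\times10^{-8}$ | $5.9\times10^{-16}$ |
| 11 | $6.6\times10^{-16}$ | $1.2\times10^{-30}$ | $1.4\times10^{-14}$ | $2.3\times10^{-29}$ |

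Other methods, such as Weideman's [15] and the Padé and optimised approximants of Xie [16], use a single rational function throughout $\overline{\mathbb H}$. No such method can match the rate of Theorem 1.1 at the same degree.

To see this, let $r$ have degree at most $m$, and suppose $|w-r|\le\varepsilon$ on $\mathbb R$. Then $\operatorname{Re}r=A/B$ on $\mathbb R$, where $A$ and $B$ are real polynomials of degree at most $2m$ and $B>0$. Taking real parts gives
$$|e^{-x^2}B(x)-A(x)|\le\varepsilon B(x).$$
Adding the same inequality at $-x$, we may assume that $A$ and $B$ are even. Thus $\varepsilon\ge E_m$, the error of best type $(m,m)$ rational approximation to $e^{-x}$ on $[0,\infty)$.

Gonchar and Rakhmanov [8] proved that $E_m^{1/m}\to1/9.289\ldots$. At the degree $2N+2$ of $r_+$, a purely rational method therefore gains at most a factor of about $86.3$ per unit increase in $N$, asymptotically. The bounds of [1] gain $e^\pi\approx23.1$, and those of Theorem 1.1 gain $e^{2\pi}\approx535.5$.
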